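\documentclass[reprint,floatfix,aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Simulation-Free Thermometry for a Kagome Lattice Dipolar Rydberg Simulator at Arbitrary Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the temperature $T$ and the entropy per spin $s$ of a dipolar XY Rydberg array can be measured without computing any thermal reference curve. The area under a local magnetization curve yields the free energy per spin. Recorded together with the energy for a sequence of heated states, it gives upper and lower bounds on $T$ and $s$. The bounds are proved at every temperature and for untruncated interactions. A relative accuracy $\varepsilon$ takes a number of shots polynomial in $1/\varepsilon$ and $J/(Ts)$, independent of the atom number. For large arrays without phase coexistence, the curves of three edge atoms suffice. This extends the series-based thermometry of Fitzner et al.\ [Phys.\ Rev.\ B \textbf{114}, L171112 (2026)] to the putative spin liquid regime $J/T\gtrsim10$.
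\end{abstract}

\maketitle

\section{Introduction}
The antiferromagnetic dipolar XY model on the Kagome lattice is a candidate for a Dirac quantum spin liquid (QSL)~\cite{Bintz} and has recently been realized in a Rydberg tweezer array~\cite{Bornet}. No external bath sets the temperature $T$ or the entropy per spin $s$ of such a simulator, so both have to be inferred. Fitzner, Lesanovsky and Sbierski~\cite{FLS} matched a measured correlator and the local susceptibility to a high-temperature expansion (HTE). They found $T=0.55J$ and $s=0.67\ln2$, well above the QSL regime $J/T\gtrsim10$.

An HTE cannot be expected to follow future experiments into that regime. Already at $J/T=1.83$ the last term of the entropy series of Ref.~\onlinecite{FLS} has a magnitude of about $140$. The result therefore rests on a Pad\'e resummation, whose error can be estimated but is not bounded. Quantum Monte Carlo offers no alternative because of the sign problem.

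Existing methods that avoid simulation solve only part of the problem. Thermometers based on the fluctuation-dissipation theorem~\cite{ZhouHo,Roscilde,Schuckert} return $T$ but not $s$, and the calorimetry recently proposed for Kagome XY magnets~\cite{Feuerpfeil} needs such an independent thermometer. The entropy can be obtained from reduced density matrices~\cite{Chiba}, but their dimension is exponential in the block volume. Ramping back to a paramagnet~\cite{Bornet} itself produces entropy. In trapped gases, thermodynamics is extracted from the pressure~\cite{HoZhou,Ku,Cocchi}, which requires a smooth trap and the local density approximation.

Here we obtain both $T$ and $s$ from static one- and two-spin observables. The idea is that a strong local field removes an atom from an XY model, so that the area under its magnetization curve is a free energy difference. In a suitable geometry this difference is the free energy per spin. The construction draws on thermodynamic integration (see Refs.~\onlinecite{Kerr,Su} for related uses), on Dickman's repulsive-wall method~\cite{Dickman}, and on the sequential cavity method of Gamarnik and Katz~\cite{GK} for classical lattice models. A similar ratio of partition functions underlies an algorithm for quantum chains~\cite{Scalet}. Our contribution is to turn these ideas into a measurement protocol for a frustrated long-range quantum magnet, and to prove error bounds that hold at all temperatures.

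We find that energy and free energy, recorded while the state is heated in steps, enclose $T$ and $s$ in intervals that shrink to a point at polynomial cost. To our knowledge, no earlier protocol for this system has such a guarantee. The required curves have not yet been measured, so we do not revise the numbers of Ref.~\onlinecite{FLS}. We remove the restriction to high temperature, the truncation of the interaction and the resummation.

\section{Model and observables}\label{sec:model}
For a finite set $\Lambda$ of $N$ Kagome sites, the Hamiltonian of Refs.~\onlinecite{Bornet,FLS} is
\begin{equation}
H_\Lambda=\sum_{i<j\in\Lambda}J_{ij}\left(S_i^+S_j^-+S_i^-S_j^+\right),\quad J_{ij}=\frac{J}{r_{ij}^3}.
\label{eq:H}
\end{equation}
Distances are in units of the nearest-neighbor spacing, and $\hbar=k_B=1$. The coupling sum on the infinite lattice is $v=\sum_{j\neq i}J_{ij}\approx7.8J$. We write $F_\Lambda=-T\ln\mathrm{Tr}\,e^{-H_\Lambda/T}$, and $e$ and $f$ for the energy and free energy per spin. Their difference
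\begin{equation}
q\equiv e-f=Ts
\end{equation}
will play a central role. As in Ref.~\onlinecite{FLS}, we assume a Gibbs state, with no constraint on the total magnetization, whose unknown temperature $T>0$ is not changed by local perturbations. Appendix~\ref{app:isolated} treats an isolated array that keeps its entropy instead.

The first observable is the energy. By $\mathrm U(1)$ symmetry it follows from snapshots in the $x$ basis,
\begin{equation}
e=\frac4N\sum_{i<j}J_{ij}\langle S_i^xS_j^x\rangle,\qquad -\frac v2\le e\le0.
\label{eq:e}
\end{equation}

The second observable is a local magnetization curve. Let $n_i=\frac12+S_i^z$, and apply a light shift $\delta\sum_{i\in R}n_i$ to a set $R\subset\Lambda$. We define
\begin{equation}
p_R(\delta)=\frac1{|R|}\sum_{i\in R}\langle n_i\rangle_\delta,\qquad
A_R=\int_0^\infty p_R(\delta)\,\mathrm d\delta .
\end{equation}
Reference~\onlinecite{FLS} uses the initial slope of this curve for the central atom. We use its area, which obeys the exact sum rule (App.~\ref{app:sumrule})
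\begin{equation}
A_R=\frac{F_{\Lambda\setminus R}-F_\Lambda}{|R|}.
\label{eq:sumrule}
\end{equation}
No knowledge of $T$ is needed to evaluate the left-hand side. For a central atom it is the free energy of a vacancy. This differs from $-f$, because the atom shares each of its bonds with a partner. Two other geometries do give $-f$.

(i) \emph{Patch.} Let $R$ be a rhombus of $\ell\times\ell$ unit cells, and let $\Lambda$ be a disjoint union of $R$ and lattice translates of it. Then, for every $T$ and $N$,
\begin{equation}
-\frac{b_\ell}{2}\le A_R+f\le b_\ell ,
\label{eq:patch}
\end{equation}
where $f=F_\Lambda/N$ and
\begin{equation}
b_\ell=\frac1{|R|}\sum_{i\in R,\,j\notin R}J_{ij}=O\!\left(\frac{J\ln\ell}{\ell}\right).
\end{equation}
This holds whatever the phase of the system.

(ii) \emph{Kink.} The surface term $b_\ell$ is large for present arrays, but it can be eliminated. Order the sites by height, and from left to right at equal height. The sites up to and including $i$ form a half plane $\mathcal P_i$ with a step in its edge, and atom $i$ sits at the step. In crystal growth this position is called a kink~\cite{BCF}. Up to translations there are three such geometries, one per sublattice.

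A \emph{kink array of radius $r$} is a finite subset of $\mathcal P_i$ that contains all sites of $\mathcal P_i$ within distance $r$ of $i$. Choose one for each sublattice, and let $A_1,A_2,A_3$ be the areas for $R=\{i\}$. Then the free energy per spin of the infinite lattice satisfies
\begin{equation}
\left|f+\tfrac13(A_1+A_2+A_3)\right|\le\mu_r .
\label{eq:kink}
\end{equation}
Here $\mu_r$ is the supremum of the difference in area between two kink arrays of radius $r$ for the same site. It measures only the influence of the distant boundary on one atom. We prove in App.~\ref{app:sumrule} that $\mu_r\to0$ at every temperature at which each of the three infinite geometries has a unique equilibrium (KMS) state.

We do not prove a rate for the Kagome model, so in an experiment the convergence must be checked by varying the array. For the XY chain it is exponential at all $T>0$ (App.~\ref{app:chain}). At $J/T=10$, the end atom of a chain of $30$ atoms gives $Ts$ with a bias of $0.6\%$.

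For a kink atom, infinite fields are not needed. One may stop at a field $\delta_m$ and then, in successive runs, place the atom further and further from the edge. This gives
\begin{align}
A_{\{i\}}={}&\int_0^{\delta_m}\!p_{\{i\}}\,\mathrm d\delta+4\sum_j\int\langle S_i^xS_j^x\rangle_{\delta_m}\,\mathrm dJ_{ij}\nonumber\\
&+T\ln\left(1+e^{-\delta_m/T}\right),
\label{eq:finitefield}
\end{align}
where the couplings run from their lattice values to zero. For the light shift $\delta_m=13J$ of Ref.~\onlinecite{Bornet} and $T\le J$, the last term is below $3\times10^{-6}J$.

\section{Thermometry}\label{sec:thermo}
We now convert $e$ and $f$ into a temperature. Let the state of interest have temperature $T=T_0$. Prepare further states of the same Hamiltonian at unknown temperatures $T_0<T_1<\dots<T_K$, for example by shortening the ramp or by degrading the initial product state. We call these states the rungs of a ladder. None is colder than the original state. On each rung we measure $e_k$ and $f_k$, and hence $q_k=T_ks_k>0$.

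The variational principle at temperature $T_j$, with rung $k$ as trial state, reads $f_j\le e_k-T_js_k$. Inserting $s_k=q_k/T_k$ gives $T_j/T_k\le(e_k-f_j)/q_k$. Applied to neighboring rungs in both orders, this yields
\begin{equation}
\frac{q_k}{e_k-f_{k+1}}\le\frac{T_k}{T_{k+1}}\le\frac{e_{k+1}-f_k}{q_{k+1}}.
\label{eq:ratio}
\end{equation}
The absolute scale is fixed by the number of spin states. From $s_K\le\ln2$, and from the maximally mixed trial state with $e=0$ and $s=\ln2$, we get
\begin{equation}
\frac{q_K}{\ln2}\le T_K\le\frac{-f_K}{\ln2}.
\label{eq:anchor}
\end{equation}
Multiplying these inequalities gives our main result, $T_-\le T\le T_+$, with
\begin{subequations}\label{eq:main}
\begin{align}
T_-&=\frac{q_K}{\ln2}\prod_{k=0}^{K-1}\frac{q_k}{e_k-f_{k+1}},\\
T_+&=\frac{-f_K}{\ln2}\prod_{k=0}^{K-1}\frac{e_{k+1}-f_k}{q_{k+1}}.
\end{align}
\end{subequations}
Only measured energies enter. The derivation applies to a finite array and to the infinite lattice alike. The bounds are also the best that follow from the data and the concavity of the entropy (App.~\ref{app:ladder}).

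To quantify their width, let $D=\ln(\ln2/s)$ and suppose that $q_{k+1}\le(1+\rho)q_k$, which can be checked on the data. Then
\begin{equation}
\ln\frac{T_+}{T_-}\le\rho D+\frac{|e_K|}{q_K}.
\label{eq:width}
\end{equation}
The last term vanishes as the top rung gets hotter. The rungs may thus be spaced geometrically, and their number grows only logarithmically as $T\to0$.

In practice the ladder can stop where the HTE is reliable, with Eq.~\eqref{eq:anchor} replaced by the HTE value. Each step then adds at most
\begin{equation}
\left(\frac{T_{k+1}}{T_k}-1\right)\left(\frac{s_{k+1}}{s_k}-1\right)
\label{eq:step}
\end{equation}
to $\ln(T_+/T_-)$. As an illustration, connect a state with $T=0.1J$ and $s=0.3\ln2$ to the state of Ref.~\onlinecite{FLS} by $15$ steps with equal ratios of $T$ and of $s$. The contributions~\eqref{eq:step} sum to $0.10$. The present calibration would thereby be carried to $J/T=10$ with a guaranteed discretization error of about $\pm5\%$.

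\section{Entropy estimate}\label{sec:entropy}
Since $s=q/T$, the same data bound the entropy,
\begin{equation}
\frac{q_0}{T_+}\le s\le\frac{q_0}{T_-}.
\end{equation}
In the limit of dense rungs, $\mathrm ds=\mathrm de/T=s\,\mathrm de/q$ gives the closed form
\begin{equation}
s=\ln2\,\exp\left[-\int_{e_0}^0\frac{\mathrm de}{e-f(e)}\right],\qquad T=\frac{e_0-f_0}{s}.
\label{eq:closed}
\end{equation}

We evaluate the integral as a left Riemann sum over the rungs and show in App.~\ref{app:ladder} that this estimator is stable against noise. Up to logarithmic factors, a relative accuracy $\varepsilon$ in both $T$ and $s$ requires $e$ and $f$ to within $\eta\sim\varepsilon Ts$. In the patch geometry, for $Ts\le v$ and again up to logarithmic factors, it suffices to take
\begin{equation}
K\sim\frac1\varepsilon,\qquad \ell\sim\frac{J}{\varepsilon Ts},\qquad
M\sim\frac1\varepsilon\left(\frac{J}{\varepsilon Ts}\right)^{4},
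\label{eq:cost}
\end{equation}
where $M$ is the total number of shots. No assumption on correlations, gaps or phase transitions enters, and $M$ does not depend on $N$. For a kink atom, Eq.~\eqref{eq:finitefield} lowers the cost of one area to $O[(\delta_m+v)^2/\eta^2]$ shots.

These requirements are polynomial but not small. At $Ts=0.02J$, an accuracy of $10\%$ means $\eta\sim2\times10^{-3}J$, with couplings and detection errors calibrated accordingly. Our count also excludes the time needed for thermalization.

Two useful tests need no complete ladder. First, a single rung gives $Ts$. The values of Ref.~\onlinecite{FLS} predict $e-f=0.25J$ for the existing experiment. The estimates $T\approx0.2J$ and $s=0.6\ln2$ of Ref.~\onlinecite{Bornet}, taken at face value, give $0.08J$. Second, two nearby rungs give the slope
\begin{equation}
\frac{\mathrm dq}{\mathrm de}=1+\frac sc,\qquad c=T\frac{\mathrm ds}{\mathrm dT}.
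\end{equation}
For $s\propto T^\alpha$ it equals $1+1/\alpha$. The $T^2$ law expected of a Dirac QSL thus appears as a slope of $3/2$, without any thermometer.

\section{Conclusion}
The free energy per spin of a dipolar XY simulator can be read off from a local magnetization curve. Together with the energy, it determines temperature and entropy through Eq.~\eqref{eq:main}, at any temperature and without a many-body calculation. The patch geometry gives an unconditional guarantee for thermal states at polynomial cost. The kink geometry has no surface term and is the one suited to arrays of the present size.

The protocol uses the controls already demonstrated in Ref.~\onlinecite{Bornet}: local light shifts, displaced tweezers, and readout along $x$ and $z$. Like Ref.~\onlinecite{FLS}, it presupposes a thermal state. Comparing the two methods at $T\approx0.55J$, where both apply, would test that assumption and the Pad\'e resummation together.

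\appendix

\section{Sum rule and finite-size errors}\label{app:sumrule}
We use two standard properties of the free energy $F[H]$. It is monotone under the operator order, and $F[H_0+V]\le F[H_0]+\langle V\rangle_{H_0}$ (Gibbs--Bogoliubov inequality).

\emph{Sum rule.} Write the Hamiltonian as $H'+V+\delta n_i$. Here $H'$ acts on the other atoms and may contain fields, and
\begin{equation}
V=S_i^+B+B^\dagger S_i^-,\qquad B=\sum_{j\ne i}J_{ij}S_j^-,
\end{equation}
with $\|B\|\le v$. Let $F'$ be the free energy of $H'$ without atom $i$. The Gibbs state of $H'+\delta n_i$ has $\langle V\rangle=0$, so
\begin{equation}
F\le F'-T\ln(1+e^{-\delta/T})\le F'.
\end{equation}
For a lower bound, set $X=\sqrt{\delta/2}\,S_i^-+\sqrt{2/\delta}\,B$. Then $X^\dagger X\ge0$ gives $V+\delta n_i\ge\delta n_i/2-2v^2/\delta$, and hence
\begin{equation}
F\ge F'-\tau(\delta),\qquad \tau(\delta)=\frac{2v^2}{\delta}+Te^{-\delta/2T}.
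\end{equation}
Let $F(\delta)$ be the free energy with the field on all of $R$. Applying both bounds to one atom after another gives $0\le F_{\Lambda\setminus R}-F(\delta)\le|R|\tau(\delta)$. Since $\partial_\delta F=|R|\,p_R$,
\begin{equation}
0\le\frac{F_{\Lambda\setminus R}-F_\Lambda}{|R|}-\int_0^{\delta_m}\!p_R\,\mathrm d\delta\le\tau(\delta_m).
\label{eq:tail}
\end{equation}
The limit $\delta_m\to\infty$ proves Eq.~\eqref{eq:sumrule}.

Equation~\eqref{eq:finitefield} follows by integrating $\partial F/\partial J_{ij}=4\langle S_i^xS_j^x\rangle$ at fixed $\delta_m$ until atom $i$ is decoupled. At that point $F=F'-T\ln(1+e^{-\delta_m/T})$.

\emph{Patch.} For disjoint sets $Y$ and $Z$,
\begin{equation}
-\!\sum_{i\in Y,\,j\in Z}\!J_{ij}\le F_{Y\cup Z}-F_Y-F_Z\le0.
\label{eq:cut}
\end{equation}
The left inequality holds because each bond operator has norm $J_{ij}$. The right one holds because $\langle S_i^\pm\rangle=0$ in the decoupled Gibbs state.

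Put $\phi=F_R/|R|$. Cutting out $R$ gives $-\phi\le A_R\le-\phi+b_\ell$. Cutting $\Lambda$ into translates of $R$ severs a total coupling of at most $Nb_\ell/2$, so $\phi-b_\ell/2\le f\le\phi$. Adding the two proves Eq.~\eqref{eq:patch}. The same cutting argument shows that $F_\Lambda/N$ converges for growing rhombi.

Finally, a site at distance $d$ from the complement of $R$ contributes $O(J/d)$ to $|R|b_\ell$. There are $O(\ell)$ sites per unit interval of $d$, and $|R|=3\ell^2$. Hence $b_\ell=O(J\ln\ell/\ell)$.

\emph{Kink.} List the sites $i_1,i_2,\dots$ of a rhombus $\Lambda$ of side $L$ in the order of Sec.~\ref{sec:model}, and let $\Lambda_k=\Lambda\cap\mathcal P_{i_k}$. With $F_{\Lambda_0}=0$,
\begin{equation}
-F_\Lambda=\sum_{k=1}^N\left(F_{\Lambda_{k-1}}-F_{\Lambda_k}\right).
\end{equation}
By Eq.~\eqref{eq:sumrule}, the $k$th term is the area of atom $i_k$ in $\Lambda_k$. If $i_k$ is further than $r$ from the complement of $\Lambda$, then $\Lambda_k$ is a kink array of radius $r$. The term is then within $\mu_r$ of the $A_1$, $A_2$ or $A_3$ that belongs to its sublattice. The remaining sites are a fraction $O(r/L)$, and by Eq.~\eqref{eq:cut} their terms lie between $T\ln2$ and $T\ln2+v$. Dividing by $N$ and letting $L\to\infty$ proves Eq.~\eqref{eq:kink}.

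To show that $\mu_r\to0$, we use three results from Ref.~\onlinecite{BR}:
\begin{enumerate}
\item For a two-body interaction with $\sup_i\sum_jJ_{ij}<\infty$, the finite-volume dynamics converge to an infinite-volume dynamics (Theorem 6.2.4).
\item Every limit point of the finite-volume Gibbs states is then a KMS state (Proposition 6.2.15).
\item A bounded perturbation, such as $\delta n_i$, maps the KMS states bijectively onto those of the perturbed dynamics (Corollary 5.4.5).
\end{enumerate}
If the KMS state on $\mathcal P_i$ is unique at $\delta=0$, it is therefore unique for every $\delta$. So $p_{\{i\}}(\delta)$ has the same limit along every sequence of kink arrays with $r\to\infty$. Dominated convergence on $[0,\delta_m]$ and the uniform bound~\eqref{eq:tail} show that the areas also have a common limit. Hence $\mu_r\to0$.

As a check, expand in $1/T$. The kink area is $T\ln2+(4T)^{-1}\sum_jJ_{ij}^2+\dots$, with $j$ running over the sites that precede $i$. The sublattice average counts every bond once and reproduces the second-order term of the free energy in Ref.~\onlinecite{FLS}. At this order, the sites beyond distance $r$ contribute about $0.17J^2/(Tr^4)$.

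\section{Convergence and cost of the ladder}\label{app:ladder}
Let $\Delta_k=e_{k+1}-e_k\ge0$, with $e_{K+1}=0$ and $s_{K+1}=\ln2$. Along the ladder $f_k$ decreases and $q_k$ increases. Equations~\eqref{eq:ratio} and~\eqref{eq:anchor} are equivalent to
\begin{equation}
\frac{s_{k+1}}{s_k}\le1+\frac{\Delta_k}{q_k},\qquad
\frac{s_k}{s_{k+1}}\le1-\frac{\Delta_k}{q_{k+1}},
\label{eq:sratio}
\end{equation}
for $0\le k\le K$, where $1/q_{K+1}\equiv0$. Chaining such tangent inequalities is familiar from Afriat's construction of concave utility functions~\cite{Afriat}.

\emph{Width.} Since $q_{k+1}-q_k-\Delta_k=f_k-f_{k+1}$,
\begin{equation}
\frac{T_+}{T_-}=\left(1+\frac{|e_K|}{q_K}\right)\prod_{k=0}^{K-1}\left(1+\frac{\Delta_k}{q_{k+1}}\,\frac{f_k-f_{k+1}}{q_k}\right).
\end{equation}
By Eq.~\eqref{eq:sratio},
\begin{equation}
\frac{\Delta_k}{q_{k+1}}\le1-\frac{s_k}{s_{k+1}}\le\ln\frac{s_{k+1}}{s_k}.
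\label{eq:log}
\end{equation}
Also $(f_k-f_{k+1})/q_k\le\rho$. Using $\ln(1+y)\le y$ and summing over $k$ proves Eq.~\eqref{eq:width}. The variational principle further gives $f_k-f_{k+1}\le s_{k+1}(T_{k+1}-T_k)$. Combined with the first inequality in Eq.~\eqref{eq:log}, this gives Eq.~\eqref{eq:step}.

\emph{Optimality.} Starting from $\hat s_{K+1}=\ln2$, define $\hat s_k$ by equality in the first relation of Eq.~\eqref{eq:sratio}, and put $\hat\beta_k=\hat s_k/q_k$. The polygon through the points $(e_k,\hat s_k)$ has slope $\hat\beta_k$ on $[e_k,e_{k+1}]$. Moreover $\hat\beta_k/\hat\beta_{k+1}=q_{k+1}/(q_k+\Delta_k)\ge1$. The polygon is thus a concave entropy function that reproduces all $(e_k,f_k)$, with $1/\hat\beta_0=T_+$.

Equality in the second relation gives slopes $\hat\beta_{k+1}$, with $\hat\beta_{K+1}=0$. Now $\hat\beta_k/\hat\beta_{k+1}=(q_{k+1}-\Delta_k)/q_k\ge1$, and $1/\hat\beta_0=T_-$. Concavity therefore excludes neither end of the interval.

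\emph{Noise.} Define the Riemann sum $I=\sum_{k=0}^K\Delta_k/q_k$. The first relation of Eq.~\eqref{eq:sratio} gives $I\ge D$. Equation~\eqref{eq:log} and $q_{k+1}\le(1+\rho)q_k$ give an upper bound, so that
\begin{equation}
0\le I-D\le\rho D+|e_K|/q_K.
\label{eq:I}
\end{equation}
Suppose that the measured values $\tilde e_k$ and $\tilde f_k$ have errors of at most $\eta=\theta q_0$, with $\theta\le1/4$. Let $u_k=\tilde e_k-e_k$ and $u_{K+1}=0$. The measured sum $\tilde I$ obeys
\begin{equation}
\tilde I-I=\sum_k\frac{u_{k+1}-u_k}{q_k}+\sum_k\tilde\Delta_k\left(\frac1{\tilde q_k}-\frac1{q_k}\right).
\end{equation}
Summation by parts bounds the first sum by $2\theta$, because $1/q_k$ decreases. In the second sum, $|1/\tilde q_k-1/q_k|\le4\theta/q_k$ and $|\tilde\Delta_k|\le\Delta_k+2\eta$. Thus
\begin{equation}
|\tilde I-I|\le\theta\left[2+4I+8(K+1)\theta\right].
\label{eq:noise}
\end{equation}
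The estimates are $\tilde s=e^{-\tilde I}\ln2$ and $\tilde T=\tilde q_0/\tilde s$. The error of $\ln\tilde s$ is at most the sum of Eqs.~\eqref{eq:I} and~\eqref{eq:noise}. That of $\ln\tilde T$ is larger by at most $4\theta$.

\emph{Cost.} Let $0<\varepsilon<1$ and $q_0\le v$, and choose $\rho=\varepsilon/[4(1+D)]$. Take rungs with $1+\rho/2\le q_{k+1}/q_k\le1+\rho$, and stop at the first one with $q_K\ge2v/\varepsilon$. Then Eq.~\eqref{eq:I} is at most $\varepsilon/2$. With
\begin{equation}
\mathcal L=1+D+\ln\frac{2v}{\varepsilon q_0},
\end{equation}
we have $K=O(\mathcal L/\rho)$. Taking $\theta$ to be a sufficiently small constant times $\varepsilon/\mathcal L$ makes the remaining errors at most $\varepsilon/2$.

It remains to measure $e$ and $f$ to within $\eta$ on each rung. Choose $\ell$ such that $b_\ell\le\eta/3$. Equation~\eqref{eq:anchor} gives $T_K=O(v/\varepsilon)$, and
\begin{equation}
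\delta_m=\max\left\{\frac{12v^2}{\eta},\;2T_K\ln\frac{6T_K}{\eta}\right\}
\end{equation}
ensures $\tau(\delta_m)\le\eta/3$ on all rungs. In each shot, draw $\delta$ uniformly from $[0,\delta_m]$ and record $\delta_m\sum_{i\in R}n_i/|R|$. This is an unbiased estimate of the integral in Eq.~\eqref{eq:tail} and lies in $[0,\delta_m]$. A single shot for Eq.~\eqref{eq:e} lies in $[-v/2,v/2]$.

By Hoeffding's inequality~\cite{Hoeffding}, $O[\delta_m^2\eta^{-2}\ln(K/\gamma)]$ independent shots per rung bring all statistical errors below $\eta/3$ with probability at least $1-\gamma$. Since $\delta_m\sim v^2/\eta$ up to logarithms, this proves Eq.~\eqref{eq:cost}.

For a kink atom moved perpendicularly away from the edge, all $J_{ij}$ decrease. If the path is parametrized by $\sum_jJ_{ij}\le v$, the second integrand in Eq.~\eqref{eq:finitefield} is bounded by one in every shot. The same sampling argument then gives $O[(\delta_m+v)^2/\eta^2]$ shots.

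\section{Isolated arrays}\label{app:isolated}
Suppose that the states at different $\delta$ are Gibbs states with a common entropy $Ns$ instead of a common temperature. By the variational principle their energy is
\begin{equation}
\mathcal E(\delta)=\sup_{T}\left[F(\delta,T)+TNs\right],
\end{equation}
and the first law gives $\partial_\delta\mathcal E=|R|\,p_R$. Because $F$ increases with $\delta$, the limit $\delta\to\infty$ commutes with the supremum. The measured area $\mathcal A_R$ therefore obeys
\begin{equation}
|R|\,\mathcal A_R=\sup_T\left[F_{\Lambda\setminus R}(T)+TNs\right]-\mathcal E(0).
\end{equation}

For a patch, let $x=|R|/N$ and assume $s'=s/(1-x)<\ln2$. Equation~\eqref{eq:patch} states that $F_{\Lambda\setminus R}=(N-|R|)f+|R|\vartheta$ with $-b_\ell/2\le\vartheta\le b_\ell$ at every $T$. The supremum thus equals $(N-|R|)e(s')+|R|\vartheta'$, with $\vartheta'$ in the same interval. Here $e(s)$ is the thermal energy per spin of $\Lambda$ at entropy $s$. It follows that
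\begin{equation}
e+\mathcal A_R=s\bar T+\vartheta',\qquad \bar T=\frac{e(s')-e(s)}{s'-s}.
\end{equation}
The only effect of isolation is to replace $T$ by $\bar T$. By convexity of $e(s)$, this lies between $T(s)$ and $T(s')$.

Between rungs $0$ and $K$, the integral in Eq.~\eqref{eq:closed} becomes $\int(T/\bar T)\,\mathrm d\ln s$. We have $0\le1-T/\bar T\le\ln T(s')-\ln T(s)$, and $\ln s'-\ln s=|\ln(1-x)|$ is constant. The integral is therefore reduced by at most
\begin{equation}
|\ln(1-x)|\,\ln\frac{T(s_K')}{T_0},
\end{equation}
which is small when the patch is a small fraction of the array. No assumption on the specific heat is needed.

For any $R$, including a kink atom, let $T_{\rm in}$ and $T_{\rm fin}$ be the temperatures at $\delta=0$ and $\delta\to\infty$. Evaluating each supremum at the maximizer of the other gives $A_R(T_{\rm in})\le\mathcal A_R\le A_R(T_{\rm fin})$. The measured area is thus the isothermal area at an intermediate temperature.

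\section{Benchmark for the XY chain}\label{app:chain}
The open nearest-neighbor chain of $N$ atoms maps to free fermions~\cite{LSM} with hopping matrix $h$, and its end atom is the kink. Let $\omega_n=(2n+1)\pi T$. The product formula for $\cosh$ gives
\begin{equation}
-F_N=NT\ln2+2T\sum_{n\ge0}\ln\frac{d_N(\omega_n)}{\omega_n^N},
\end{equation}
where $d_N(\omega)=\det(\omega+\mathrm ih)$ obeys $d_N=\omega d_{N-1}+J^2d_{N-2}$. With $z=\exp[-2\,\mathrm{arsinh}(\omega/2J)]$, the solution is
\begin{equation}
d_N=J^Nz^{-N/2}\,\frac{1-(-z)^{N+1}}{1+z}.
\end{equation}
The area $A=F_{N-1}-F_N$ of the end atom therefore satisfies
\begin{equation}
A+f=2T\sum_{n\ge0}\ln\frac{1-(-z_n)^{N+1}}{1-(-z_n)^{N}},
\end{equation}
which decays as $z_0^N$. For $T=0.1J$ and $N=30$ we have $z_0=0.731$ and $A+f=2.9\times10^{-5}J$. This is to be compared with $Ts\simeq\pi T^2/6J=5.2\times10^{-3}J$. In contrast, $F_N/N$ differs from $f$ by the surface term $\simeq(1-2/\pi)J/N=0.012J$, more than twice the signal.

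The sum rule can also be checked directly for $N\to\infty$ and $T\to0$. The Green's function of the end site is $-\mathrm i\sqrt z/J$, so that
\begin{equation}
F(\delta)-F(0)=\frac\delta2-\int_0^\infty\frac{\mathrm d\omega}{2\pi}\ln\left(1+\frac{\delta^2z}{J^2}\right).
\end{equation}
Differentiating, with $y=\delta/J$, gives
\begin{equation}
p=\frac12-\frac1\pi\left[\frac1y+\left(1-\frac1{y^2}\right)\arctan y\right].
\end{equation}
An antiderivative of $\pi p$ is $y\,\mathrm{arccot}\,y-y^{-1}\arctan y$. Hence $A=2J/\pi$, which is minus the known ground-state energy per spin.

\end{document}
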